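\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Count of Minimal Star Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Irving and Rattan's formula for the number of minimal transitive
factorizations of a permutation into transpositions $(1\,a)$. Deleting one factor, as Goulden and Jackson did,
reduces the formula by induction to the fact that the cycle lengths add up to the number of symbols. We also
obtain Goulden and Jackson's formula for factorizations of arbitrary length from a rank one perturbation of a
determinant.
\end{abstract}

\maketitle

\section{Introduction}

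Each set of transpositions that generates the symmetric group $\Sym{n}$ poses a counting problem: how many
shortest words in these generators represent a given permutation? D\'enes~\cite{denes} studied this for the set of
all transpositions, and Stanley~\cite{stanley} for the adjacent ones. Pak~\cite{pak} took up the \emph{star
transpositions} $(1\,2),\ldots,(1\,n)$, and found the answer for permutations that fix $1$ and whose other cycles
share a common length $k\geq 2$. Irving and Rattan~\cite{ir} settled the general case.

To state their result, call a list $(\tau_1,\ldots,\tau_r)$ of star transpositions with $\tau_1\cdots\tau_r=\pi$ a
\emph{star factorization} of $\pi$ of \emph{length} $r$.\footnote{Products are compositions of functions, so the
rightmost factor acts first.} It is \emph{transitive} if its factors generate a transitive group. The orbit of $1$
consists of $1$ and the symbols appearing in the factors, so transitivity just means that every star transposition
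is used. A transitive star factorization of $\pi$ of least possible length is called \emph{minimal transitive}.

\begin{thm}[Irving and Rattan]
\label{thm:main}
If the cycles of $\pi\in\Sym{n}$ have lengths $\ell_1,\ldots,\ell_m$, then the minimal transitive star
factorizations of $\pi$ have length $n+m-2$, and their number is
$$
    \frac{(n+m-2)!}{n!}\,\ell_1\cdots\ell_m.
$$
\end{thm}

Several proofs are known. The original one quotes the lower bound on the length from~\cite{gj-transitive} and
characterizes the factorizations in three lemmas on the order and nesting of their factors. It then encodes them
as restricted words, converts the words into Dyck-type sequences, and applies the cycle lemma. (A route through
planar maps is also sketched in~\cite{ir}.) Tenner's bijections with trees~\cite{tenner-symmetry} and with
noncrossing partitions~\cite{tenner-noncrossing} start from the same characterization.

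Goulden and Jackson~\cite{gj-jucys} count factorizations of every length. They delete an end factor to get a
recurrence and translate it into a partial differential equation in infinitely many variables. They then verify a
solution by hyperbolic identities and extract coefficients. F\'eray~\cite{feray} deduces their formula from the
algebra of partial permutations and a class expansion of Lascoux and Thibon~\cite{lt}.

The closest of these to our proof is that of Goulden and Jackson, and the recurrence we use is theirs. Our
observation is that everything after the recurrence can be replaced by one induction, which yields the minimal
length and the count together. Its only computation is
\begin{equation}
\label{eq:key}
    n(\ell_1-1)+\sum_{j=2}^m(\ell_1+\ell_j)=(n+m-2)\,\ell_1,
\end{equation}
which holds because $\ell_2+\cdots+\ell_m=n-\ell_1$. We need no description of the factorizations, no encoding, no
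cycle lemma and no generating series, and we quote no earlier result.

The recurrence is proved in Section~\ref{sec:shorten}, and the induction in Section~\ref{sec:count} completes the
proof of Theorem~\ref{thm:main}. Section~\ref{sec:det} is a supplement. It shows that the partial differential
equation can be avoided for arbitrary lengths as well, by an argument that does not even distinguish joins of
cycles from cuts. Section~\ref{sec:final} closes with a question.

\section{Shortening Star Factorizations}
\label{sec:shorten}

\emph{From now on, $\pi$ may be a permutation of any finite set $X$ containing $1$. A star factorization of $\pi$
is transitive when it uses $(1\,a)$ for every $a\in X\setminus\{1\}$.}

Let $N_r(\pi)$ be the number of transitive star factorizations of $\pi$ of length $r$. If $\pi(1)\neq 1$, let
$\pi^-$ be the permutation of $X\setminus\{\pi(1)\}$ obtained by erasing the symbol $\pi(1)$ from its cycle. If
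$\pi(1)=1$, any term involving $\pi^-$ is to be read as $0$.

The following is the recurrence in the proof of~\cite[Theorem 2.1]{gj-jucys}, written for permutations rather than
cycle types.

\begin{lem}
\label{lem:last}
For $r\geq 1$,
\begin{equation}
\label{eq:rec}
    N_r(\pi)=N_{r-1}(\pi^-)+\sum_{a\in X\setminus\{1\}}N_{r-1}\bigl(\pi\cdot(1\,a)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Delete the last factor, say $(1\,a)$. If $(1\,a)$ still occurs, what remains is an arbitrary transitive star
factorization of $\pi\cdot(1\,a)$. If not, then $\pi\cdot(1\,a)$ fixes $a$, which says that $a=\pi(1)$. What
remains is then an arbitrary transitive star factorization of the restriction of $\pi\cdot(1\,a)$ to
$X\setminus\{a\}$, and this restriction is $\pi^-$.
\end{proof}

\begin{exmp}
The permutation $\pi=(1\,2)(3)$ has two transitive star factorizations of length $3$. Shortening
$(1\,3)(1\,3)(1\,2)$ leaves a factorization of $\pi^-=(1)(3)$. Shortening $(1\,2)(1\,3)(1\,3)$ leaves one of
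$\pi\cdot(1\,3)=(1\,3\,2)$. \qed
\end{exmp}

\section{Counting Minimal Factorizations}
\label{sec:count}

Multiplication by $(1\,a)$ joins the cycles containing $1$ and $a$ if they are different, and otherwise cuts their
common cycle in two. Both facts can be read from
$$
    (1\,b_2\cdots b_k)(a\,c_2\cdots c_l)\cdot(1\,a)=(1\,c_2\cdots c_l\;a\,b_2\cdots b_k).
$$

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $r$ that, for every $\pi$ with $n$ symbols and cycle lengths $\ell_1,\ldots,\ell_m$,
$$
    N_r(\pi)=
    \begin{cases}
        0 & \text{if } r<n+m-2,\\[1mm]
        \dfrac{r!}{n!}\,\ell_1\cdots\ell_m & \text{if } r=n+m-2.
    \end{cases}
$$
This is true for $r=0$, since the empty list is transitive exactly when $n=1$.

Suppose $1\leq r\leq n+m-2$, and number the cycles so that the first contains $1$. Three kinds of permutation
appear on the right of~\eqref{eq:rec}.
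\begin{enumerate}
\item The permutation $\pi^-$ has $n-1$ symbols and $m$ cycles, with $\ell_1$ replaced by $\ell_1-1$.
\item For each of the $\ell_j$ symbols $a$ in cycle $j\geq 2$, the product $\pi\cdot(1\,a)$ has $n$ symbols and
      $m-1$ cycles, with $\ell_1$ and $\ell_j$ replaced by $\ell_1+\ell_j$.
\item For $a\neq 1$ in the first cycle, $\pi\cdot(1\,a)$ has $n$ symbols and $m+1$ cycles.
\end{enumerate}
By the induction hypothesis the third kind contributes $0$, and if $r<n+m-2$ then so do the other two. If
$r=n+m-2$, put $L=\ell_2\cdots\ell_m$. The hypothesis and~\eqref{eq:key} give
\begin{align*}
    N_r(\pi)
    &=\frac{(r-1)!}{(n-1)!}\,(\ell_1-1)L
        +\sum_{j=2}^m\ell_j\cdot\frac{(r-1)!}{n!}\,(\ell_1+\ell_j)\frac{L}{\ell_j}\\
    &=\frac{(r-1)!}{n!}\,L\,\Bigl(n(\ell_1-1)+\sum_{j=2}^m(\ell_1+\ell_j)\Bigr)
     =\frac{r!}{n!}\,\ell_1L.
\end{align*}
This covers the case $\pi(1)=1$, where the first term vanishes because $\ell_1=1$.
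\end{proof}

\section{A Determinantal Approach}
\label{sec:det}

We now solve~\eqref{eq:rec} for all $r$. The result is the main formula of~\cite{gj-jucys}, in essentially the
form in which it appears in~\cite{feray}. Only the proof is ours. The idea is that the product over cycles in the
formula is a determinant, and a transposition differs from the identity by a matrix of rank one.

\begin{thm}[Goulden and Jackson]
\label{thm:all}
Let $\pi$ have $n$ symbols and cycle lengths $\ell_1,\ldots,\ell_m$, and put $q=e^{-x}$. Then
\begin{equation}
\label{eq:all}
    \sum_{r\geq 0}N_r(\pi)\frac{x^r}{r!}
    =\frac{e^{(n-1)x}(1-q)^{n-2}}{n!}\prod_{i=1}^m\bigl(1-q^{\ell_i}\bigr).
\end{equation}
\end{thm}

\begin{proof}
Call the right side $F_\pi(x)$. It is identically $1$ if $n=1$, and otherwise it is an entire function vanishing
at $0$. Hence $F_\pi(0)=N_0(\pi)$. By Lemma~\ref{lem:last} and induction on $r$, it suffices to prove that
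\begin{equation}
\label{eq:ode}
    F_\pi'=F_{\pi^-}+\sum_{a\neq 1}F_{\pi\cdot(1\,a)}.
\end{equation}
Both sides are entire, so we may assume $x>0$, that is, $0<q<1$.

Let $P$ be the matrix of $\pi$, so that $Pe_b=e_{\pi(b)}$ on the standard basis of $\mathbb{R}^X$. The product
in~\eqref{eq:all} is $\det(I-qP)$. Put
$$
    R=(I-qP)^{-1}=I+qP+q^2P^2+\cdots.
$$
Every row and column of $R$ has sum $\rho=1/(1-q)$, and $R_{aa}=1/(1-q^{\ell})$ when $a$ lies in a cycle of length
$\ell$.

The matrix of $(1\,a)$ is $I-vv^T$, where $v=e_1-e_a$. Apply the standard identity
$\det(A+uv^T)=(1+v^TA^{-1}u)\det A$ with $A=I-qP$ and $u=qPv$. Since $qRP=R-I$, we get
$$
    \frac{F_{\pi\cdot(1\,a)}}{F_\pi}=1+v^T(R-I)v=(R_{11}+R_{aa}-R_{1a}-R_{a1})-1.
$$
The last bracket is $0$ when $a=1$, so it may be summed over all $a\in X$. Thus
\begin{equation}
\label{eq:sum}
    \sum_{a\neq 1}\frac{F_{\pi\cdot(1\,a)}}{F_\pi}=nR_{11}+\tr R-2\rho-(n-1).
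\end{equation}
If $\ell_1$ is the length of the cycle containing $1$, then directly from the definition,
\begin{equation}
\label{eq:erase}
    \frac{F_{\pi^-}}{F_\pi}=\frac{n(q-q^{\ell_1})}{(1-q)(1-q^{\ell_1})}=n\rho-nR_{11},
\end{equation}
all three expressions being $0$ when $\ell_1=1$. Finally, the logarithmic derivative of $1-q^\ell$ with respect to
$x$ is $\ell/(1-q^\ell)-\ell$, so
$$
    \frac{F_\pi'}{F_\pi}=(n-1)+(n-2)(\rho-1)+(\tr R-n)=\tr R+(n-2)\rho-(n-1).
$$
This is the sum of~\eqref{eq:sum} and~\eqref{eq:erase}, which proves~\eqref{eq:ode}.
\end{proof}

Since $1-q^\ell=\ell x+O(x^2)$, the lowest term of~\eqref{eq:all} is $\ell_1\cdots\ell_m\,x^{n+m-2}/n!$, and we
recover Theorem~\ref{thm:main}.

\section{Further Questions}
\label{sec:final}

Irving and Rattan asked why their formula gives no special role to the cycle containing $1$. In
Section~\ref{sec:det} this comes down to one cancellation: that cycle is singled out only by the term $nR_{11}$,
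which has opposite signs in~\eqref{eq:sum} and~\eqref{eq:erase}. Our arguments verify known formulas, however, and
are not bijective. Bijective explanations of the symmetry were given by
Tenner~\cite{tenner-symmetry,tenner-noncrossing} for minimal factorizations, and by Campion Loth and
Rattan~\cite{clr} for all lengths.

Formula~\eqref{eq:all} also has a probabilistic reading. Starting from the identity, multiply by each star
transposition at the times of its own independent Poisson process of rate $1$. The probability that at time $x$
all of them have been used and the product is $\pi$ equals $e^{-(n-1)x}F_\pi(x)$. This is $(1-q)^{n-2}/n!$ times
the probability that a random set, containing each symbol independently with probability $1-q$, meets every cycle
of $\pi$. Is there a coupling that proves this directly?

\end{document}
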